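\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,mathrsfs}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lop}{{\mathscr L}}
\newcommand{\M}{{\mathcal M}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Explicit barriers for elliptic inequalities]
{Explicit barriers for non-divergence type elliptic inequalities
in punctured balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


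\subjclass[2020]{Primary 35J60, 35B33; Secondary 35B50}

\keywords{Non-divergence elliptic inequality, singular solution,
barrier, critical exponent}

\begin{abstract}
We give a short proof of the integral criteria of Ghergu, Liskevich
and Sobol for the existence and nonexistence of singular solutions to
$\Lop u\ge K(x)u^p$, $p>1$, in a punctured ball, where $\Lop$ is a
non-divergence type elliptic operator with measurable coefficients.
The solution and the barrier are given by formulas, and the only
result we quote is the weak maximum principle. In its original
generality the nonexistence criterion is false, as an example for the
Laplacian shows. We prove it with the integrand truncated at $1$. The
truncation can be omitted for bounded or radially non-increasing $K$,
and in general its level cannot be raised to any function that tends
to infinity.
\end{abstract}

\maketitle

\section{Introduction and the main results}

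This paper deals with positive solutions, unbounded at the origin, of
the inequality
$$
\Lop u:=\sum_{i,j=1}^N a_{ij}(x)\frac{\partial^2u}{\partial x_i\partial x_j}
+\sum_{i=1}^N b_i(x)\frac{\partial u}{\partial x_i}\ \ge\ K(x)u^p
\quad\mbox{a.e. in }B_R\setminus\{0\}.\eqno{(1)_p}
$$
Here $B_R=\{x\in\R^N:|x|<R\}$ and $N\ge1$. The coefficients are
measurable, the matrix ${\bf a}=(a_{ij})$ is symmetric, and for some
$\nu>1$
\begin{equation}\label{coeff}
\nu^{-1}|\xi|^2\le({\bf a}(x)\xi,\xi)\le\nu|\xi|^2,\qquad
|{\bf b}(x)|\le\frac{\nu}{|x|}
\end{equation}
for a.e.\ $x$ and all $\xi\in\R^N$, where ${\bf b}=(b_i)$. We assume
that $K\in L^\infty_{\rm loc}(B_R\setminus\{0\})$ and $\essinf K>0$.

\begin{definition}
A \emph{solution} of $(1)_p$ is a positive function $u$ that, for some
$R'>0$, satisfies the inequality a.e.\ in $B_{R'}$ and lies in
$W^{2,N}(B_{R'}\setminus\overline B_\eps)$ for each $\eps>0$. It is
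\emph{singular} if $\limsup_{x\to0}u(x)=\infty$.
\end{definition}

For $\Delta u=u^p$ and $N\ge3$, isolated singularities are removable
when $p\ge N/(N-2)$, by a theorem of Brezis and V\'eron \cite{BV}.
Non-divergence operators were studied by Gilbarg and Serrin \cite{GS}
in the linear case, and by Kondratiev and Landis \cite{KL} and Kon'kov
\cite{Ko} in the semi-linear case; see \cite{KS} for related results
of higher order. Ghergu, Liskevich and Sobol \cite{GLS} gave two
integral criteria for $(1)_p$, one for existence and one for
nonexistence, and derived their results on critical exponents from
them. Our aim is to prove these criteria by a direct computation.

We need the following notation. The radial envelopes of a function $f$
are
\[
\Env f(r)=\lim_{\delta\to0}\esssup_{||x|-r|<\delta}f(x),\qquad
\env f(r)=\lim_{\delta\to0}\essinf_{||x|-r|<\delta}f(x).
\]
Let
\[
\alpha(x)=\frac{({\bf a}(x)x,x)}{|x|^2},\qquad
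\Psi(x)=\frac{\Tr{\bf a}(x)+{\bf b}(x)\cdot x}{\alpha(x)},\qquad
\Theta(x)=\frac{K(x)}{\alpha(x)}.
\]
The function $\Psi$, which is bounded by \eqref{coeff}, is the
effective dimension of Meyers and Serrin \cite{MS}. For $g\in GL_N$,
the passage from $u$ to $u\circ g^{-1}$ turns $(1)_p$ into an
inequality of the same kind with data
\[
g\,{\bf a}(g^{-1}x)\,g^\top,\qquad g\,{\bf b}(g^{-1}x),\qquad K(g^{-1}x).
\]
We write $\Psi_g$ and $\Theta_g$ for the corresponding functions, and
omit $g$ when $g={\rm I}$. The problem is local, so we take $R$ small
enough for these data to be defined in a neighborhood of
$\overline B_R\setminus\{0\}$. Finally, put
\begin{align*}
\M_g(r)&=\exp\int_r^R\Env\Psi_g(\rho)\frac{d\rho}\rho,&
t_g(r)&=\int_r^R\rho\,\M_g(\rho)\,d\rho,\\
m_g(r)&=\exp\int_r^R\env\Psi_g(\rho)\frac{d\rho}\rho,&
q_g(r)&=r^{2p}\,m_g^{p-1}(r)\env\Theta_g(r).
\end{align*}

\begin{theorem}\label{main}
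Let $p>1$ and $g\in GL_N$.

{\rm(i)} Inequality $(1)_p$ has a singular solution if
\begin{equation}\label{E}
\int_0^R t_g^p(r)\,\frac{\Env\Theta_g(r)}{r\M_g(r)}\,dr<\infty.
\end{equation}

{\rm(ii)} It has no singular solution if
\begin{equation}\label{N}
\int_0^R\min\{1,q_g(r)\}\,\frac{dr}r=\infty.
\end{equation}

{\rm(iii)} Suppose that, for some $c>0$,
\begin{equation}\label{D}
\env\Theta_g(\rho)\ge c\env\Theta_g(r)\quad
\mbox{whenever }r/2\le\rho\le r\le R.
\end{equation}
Then $(1)_p$ has no singular solution if
\begin{equation}\label{N0}
\int_0^R q_g(r)\,\frac{dr}r=\infty.
\end{equation}
\end{theorem}

Condition \eqref{D} holds when $K$ is comparable to a non-increasing
function of $|x|$. In particular, it holds for all bounded $K$ and for
$K\asymp|x|^{-\sigma}$, $\sigma\ge0$.

\begin{remark}\label{scope}
Conditions \eqref{E} and \eqref{N0} are those of
\cite[Theorem 1.11]{GLS}.\footnote{Statements and numbering refer to
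the arXiv version of \cite{GLS}. We read $R$ for $R_0$ in the first
condition there, and $K(g^{-1}x)$ for $K(x)$ in the definition of
$\Theta_g$.} That theorem asserts (i), and also (iii) without the
hypothesis \eqref{D}. We do not prove the latter assertion, because
\emph{it is false}: Example~\ref{ex1} gives a singular solution of
$\Delta u=Ku^2$ in $\R^3$ for which \eqref{N0} holds. The example also
shows that $1$ cannot be replaced in \eqref{N} by any function that
tends to infinity as $r\to0$.

The gap in \cite{GLS} is the reduction to $\env\Theta_g\le1$ in the
proof of Theorem 3.1(ii) there, which may make the integral in
\eqref{N0} converge. Whenever the integral still diverges after this
reduction, part (iii) applies with $K$ lowered to the constant
$\essinf K$. Thus Theorem~\ref{main} contains every case to which the
original argument applies.
\end{remark}

The proof in \cite{GLS} analyzes a final value problem for an
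Emden--Fowler equation. Existence is obtained from a continuation
lemma, a blow-up lemma and a shooting argument. Nonexistence uses a
Keller--Osserman estimate and the Harnack inequality for Fuchsian
operators. We need none of these, since we solve no differential
equation. Instead we prescribe the flux $-v'/(r\M)$, or $-v'/(rm)$, of
a radial function $v$. For existence the flux is a primitive of the
integrand in \eqref{E}. For nonexistence it is a negative power of a
cut-off function, which in turn is a primitive of the integrand in
\eqref{N}.

Several ingredients are classical. The reduction to radial functions
is the one used in \cite{MS,GLS}. Comparison with barriers that blow
up goes back to Keller \cite{Ke} and Osserman \cite{O}, and the
substitution $w\mapsto(\ell-w)^{-1/(p-1)}$ is familiar from the theory
of large solutions, see e.g.\ \cite{La}. For $v''=\omega(s)v^p$, the
counterpart of \eqref{E} is the condition
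$\int^\infty s^p\omega\,ds<\infty$ of Kiguradze and Kvinikadze
\cite[Theorem 16.12]{KC}. The difficulty with its converse for
irregular $\omega$, and the use of truncated coefficients in that
connection, go back, as far as we know, to Izobov and Rabtsevich
\cite{I,IR}; see also \cite{GlS} for entire solutions of elliptic
equations. We claim no novelty for the idea of truncating.

We now state the consequences for the critical exponents
\begin{align*}
p_*&=\sup\{p<1:(1)_p\mbox{ has no singular solution}\},\\
p^*&=\inf\{p>1:(1)_p\mbox{ has no singular solution}\}.
\end{align*}
Define $\M_g^+$ as $\M_g$, with $\max\{\Env\Psi_g,2\}$ in place of
$\Env\Psi_g$, and let
\[
\underline\Psi=\sup_{g}\liminf_{r\to0}\frac{\ln m_g(r)}{|\ln r|},\qquad
\overline\Psi_+=\inf_{g}\limsup_{r\to0}\frac{\ln\M^+_g(r)}{|\ln r|}.
\]

\begin{corollary}\label{exponents}
For every $K$ one has $p_*=-\infty$. Suppose further that there is
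$\sigma\ge0$ such that, for each $\eps>0$,
\begin{equation}\label{power}
|x|^{-\sigma+\eps}\le K(x)\le|x|^{-\sigma-\eps}\quad\mbox{near the origin}.
\end{equation}
If $\sigma<2$ then, with $1/0=\infty$,
\[
1+\frac{2-\sigma}{\overline\Psi_+-2}\le p^*\le
1+\frac{2-\sigma}{(\underline\Psi-2)_+}.
\]
If $\sigma>2$, or if $\sigma=2<\underline\Psi$, then $p^*=1$.
\end{corollary}

\begin{corollary}\label{critical}
Let $K\asymp|x|^{-\sigma}$, and let $h,H>0$ be locally bounded on
$(0,R]$ with $r^{-A}h\le m\le\M\le r^{-A}H$.

{\rm(i)} Let $A>2>\sigma$ and $p=\frac{A-\sigma}{A-2}$. There is no
singular solution if $\int_0^Rh^{p-1}\frac{dr}r=\infty$. There is one
if $\int_0^RH^{p-1}\frac{dr}r<\infty$ and
$\liminf_{r\to0}\Env\Psi(r)>2$.

{\rm(ii)} If $A=\sigma=2$, $h$ is bounded and
$\int_0^Rh^\eps\frac{dr}r=\infty$ for some $\eps>0$, then $p^*=1$.
\end{corollary}

\begin{remark}
The equality $p_*=-\infty$ for arbitrary $K$ answers Problem 2 of
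\cite{GLS}. Otherwise these corollaries are Theorems 1.4, 1.8 and 1.9
of \cite{GLS}, with two corrections.

(i) The lower bound for $p^*$ is stated there with
$(\overline\Psi-2)_+$ in the denominator, where $\overline\Psi$ is
defined as $\overline\Psi_+$ but with $\M_g$. The contributions of a
given $g$ to the two infima agree if $\Env\Psi_g\ge2$ near $0$, and
the proof in \cite{GLS} uses this property. Without it the bound
fails, see Example~\ref{ex2}.

(ii) The critical case is stated there under \eqref{power} alone. This
is not enough. For $\Lop=\Delta$, $N=3$ and
$K=|x|^{-1}|\ln|x||^{-2}$ one can take $h$ constant, yet \eqref{E}
holds at the critical value $p=2$.
\end{remark}

Two elementary lemmas are collected in Section 2. The theorem and its
corollaries are proved in Section 3. Section 4 contains the two
counterexamples, which are not used in the proofs.

\section{Some auxiliary results}

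We write $r=|x|$ and identify a function of $r$ with the corresponding
radial function. For a.e.\ $x$ we have
\begin{equation}\label{envs}
\env\Psi(r)\le\Psi(x)\le\Env\Psi(r),\qquad
\alpha(x)\env\Theta(r)\le K(x)\le\alpha(x)\Env\Theta(r).
\end{equation}
To see this, apply the definition of the essential bounds to the
countably many annuli with rational radii.

\begin{lemma}\label{radial}
Let $f\ge0$ be locally Lipschitz on a subinterval of $(0,R]$. Then,
almost everywhere,
\begin{align*}
v'=-r\M f\quad&\Longrightarrow\quad\Lop v\ge-\alpha\,r\M f',\\
v'=-rmf\quad&\Longrightarrow\quad\Lop v\le-\alpha\,rmf'.
\end{align*}
\end{lemma}

\begin{proof}
In both cases $v$ is locally of class $W^{2,\infty}$, and
$\Lop v=\alpha\,(v''+\frac{\Psi-1}rv')$. Since $r\M'=-\M\Env\Psi$, in
the first case
\[
v''+\frac{\Psi-1}r\,v'=(\Env\Psi-\Psi)\M f-r\M f'\ge-r\M f'.
\]
In the second case the same identity holds with $m$ and $\env\Psi$,
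and $\env\Psi-\Psi\le0$.
\end{proof}

We use Aleksandrov's weak maximum principle \cite[Theorem 9.1]{GT} in
the following form, which is elementary for $N=1$. If $\Omega$ is
open, $\overline\Omega$ is a compact subset of the punctured ball,
$z\in W^{2,N}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ and
$\Lop z\ge0$ a.e.\ in $\Omega$, then
$\sup_\Omega z\le\sup_{\partial\Omega}z_+$.

\begin{lemma}\label{comparison}
Let $p>1$, let $D$ be a bounded open set with $0\notin\overline D$,
and let $u$ solve $(1)_p$ near $\overline D$. If
$0<v\in W^{2,N}_{\rm loc}(D)$ satisfies $\Lop v\le Kv^p$ in $D$ and
$\liminf_{x\to\partial D}(v-u)\ge0$, then $u\le v$ in $D$.
\end{lemma}

\begin{proof}
For $\eta>0$ the open set $\Omega=\{u-v>\eta\}$ has compact closure in
$D$. In it $\Lop(u-v)\ge K(u^p-v^p)\ge0$, and $u-v=\eta$ on its
boundary. By the maximum principle, $\Omega$ is empty.
\end{proof}

\section{Proof of the main results}

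\subsection{Proof of Theorem \ref{main}}
After the change of variables we may assume that $g={\rm I}$.

\medskip

(i) Set
\[
f(r)=\int_r^R t^p\,\frac{\Env\Theta}{\rho\,\M}\,d\rho,\qquad
w(r)=\int_r^R\rho\,\M f\,d\rho.
\]
By \eqref{E}, $f\le F:=f(0+)<\infty$. So $w$ is positive and strictly
decreasing on $(0,R)$, and $w\le Ft$. Lemma~\ref{radial} and
\eqref{envs} give
\[
\Lop w\ge Kt^p\ge F^{-p}Kw^p.
\]
If $w(0+)=\infty$, then $F^{-p/(p-1)}w$ is a singular solution. If
$w(0+)=\ell<\infty$, take $u=\lambda(\ell-w)^{-1/(p-1)}$ with
$\lambda>0$, which tends to infinity at the origin. As $u$ is a convex
increasing function of $w$,
\[
\Lop u\ge\frac{\lambda}{p-1}(\ell-w)^{-\frac p{p-1}}\Lop w
\ge\frac{\lambda^{1-p}\,t^p(R/2)}{p-1}\,Ku^p
\quad\mbox{in }B_{R/2}\setminus\{0\}.
\]
Hence $u$ is a singular solution for small $\lambda$.

\medskip

(ii) Let $u$ be a solution. Decreasing $R$ multiplies $q$ by a
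constant and so preserves \eqref{N}. We may therefore assume that $u$
solves $(1)_p$ near $\overline B_R\setminus\{0\}$. We shall show that
$u\le U:=\max_{|x|=R}u$.

Let $\beta=\frac{p+1}{p-1}$, so that $p(\beta-1)=\beta+1$, and let
$C=\beta+\|\Psi\|_\infty$. For $0<\delta<1$ put
\[
\zeta(r)=1-\delta\int_r^R\min\{1,q\}\,\frac{d\rho}\rho.
\]
By \eqref{N}, $\zeta$ has a zero $r_\delta\in(0,R)$. On
$(r_\delta,R]$ we have $0<\zeta\le1$ and
$r\zeta'=\delta\min\{1,q\}$. On this interval define
\[
w(r)=R^2+C\int_r^R\rho\,m\,\zeta^{-\beta}\,d\rho.
\]
First we use $r\zeta'\le1$. It gives
\[
-\big(r^2m\zeta^{1-\beta}\big)'
=rm\zeta^{-\beta}\big[(\env\Psi-2)\zeta+(\beta-1)r\zeta'\big]
\le Crm\zeta^{-\beta}=-w'.
\]
The two functions agree at $r=R$, so
\begin{equation}\label{lower}
w\ge r^2m\zeta^{1-\beta}.
\end{equation}
In particular, $w\to\infty$ as $r\searrow r_\delta$. Next we use
$r\zeta'\le\delta q$. By Lemma~\ref{radial} with $f=C\zeta^{-\beta}$,
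then \eqref{envs} and \eqref{lower},
\[
\Lop w\le C\beta\delta\,\alpha\,mq\,\zeta^{-\beta-1}
=C\beta\delta\,\alpha\env\Theta\,\big(r^2m\zeta^{1-\beta}\big)^p
\le C\beta\delta\,Kw^p.
\]
Thus $v=U+(C\beta\delta)^{1/(p-1)}w$ satisfies $\Lop v\le Kv^p$, and
Lemma~\ref{comparison} yields
\[
u(x)\le U+(C\beta\delta)^{\frac1{p-1}}w(|x|)
\quad\mbox{for }r_\delta<|x|<R.
\]
Fix $x$ and let $\delta\to0$. Then $\zeta\to1$ uniformly on $[|x|,R]$.
So eventually $r_\delta<|x|$, and $w(|x|)$ stays bounded. We conclude
that $u(x)\le U$.

\medskip

(iii) It suffices to check \eqref{N}. If $q\le1$ near $0$, then
\eqref{N} is the same as \eqref{N0}. Otherwise $q(r_k)>1$ along a
sequence with $r_{k+1}<r_k/2$. By \eqref{D} and the boundedness of
$\Psi$, we have $q\ge c'$ on each $[r_k/2,r_k]$, with $c'>0$
independent of $k$. Each of these intervals contributes at least
$\min\{1,c'\}\ln2$ to the integral in \eqref{N}.\qed

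\subsection{Proof of Corollary \ref{exponents}}
Let $p<1$. Set
\[
f=r^{-2-\|\Psi\|_\infty}+\int_r^R\frac{\Env\Theta}{\rho\,\M}\,d\rho,
\qquad w=1+\int_r^R\rho\,\M f\,d\rho.
\]
Then $\Lop w\ge K$ by Lemma~\ref{radial}, and $w(0+)=\infty$ because
$\M\ge(r/R)^{\|\Psi\|_\infty}$. So $w$ is a singular solution if
$p\le0$. If $0<p<1$, then $w^{1/(1-p)}$ is one, by convexity.

Now let $p>1$ and assume \eqref{power}. Fix $g$ and let
$n=\liminf_{r\to0}\ln m_g/|\ln r|$. For each $\eps>0$ and small $r$,
\[
q_g(r)\ge r^{\,2-\sigma-(p-1)(n-2)+\eps}.
\]
So \eqref{N} holds whenever $(p-1)(n-2)>2-\sigma$. This gives the
upper bound and both cases in which $p^*=1$.

For the lower bound, note that the proof of Theorem~\ref{main}(i)
works with any bounded radial majorant of $\Psi_g$ in place of
$\Env\Psi_g$. We may thus replace $\M_g$ by $\M_g^+$. Since
$r^2\M_g^+$ is non-increasing, we then have
$t_g\le r^2\M_g^+\ln(R/r)$. With
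$n_+=\limsup_{r\to0}\ln\M_g^+/|\ln r|$, the integrand in \eqref{E} is
at most
\[
r^{\,1-\sigma-(p-1)(n_+-2)-\eps}
\]
for each $\eps>0$ and small $r$. So \eqref{E} holds whenever
$(p-1)(n_+-2)<2-\sigma$.\qed

\subsection{Proof of Corollary \ref{critical}}
In both parts $(p-1)(A-2)=2-\sigma$, and hence $q\ge ch^{p-1}$.
Theorem~\ref{main}(iii) gives the first assertion of (i). It also
gives (ii), since there $h^{p-1}\ge ch^\eps$ for $1<p\le1+\eps$.

For the second assertion of (i), decrease $R$ so that
$\Env\Psi\ge2+c$ with $c>0$. Then $-(r^2\M)'\ge cr\M$, and so
$t\le r^2\M/c$. The integrand in \eqref{E} is therefore bounded by a
multiple of $H^{p-1}/r$.\qed

\section{Examples}

\subsection{The truncation is necessary}

\begin{example}\label{ex1}
Let $N=3$, $\Lop=\Delta$, $p=2$ and $R=1$, so that $q=r\env K$. Let
$\Lambda$ be any positive continuous function with
$\Lambda(r)\to\infty$ as $r\to0$. We construct a radial, locally
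bounded $K\ge1/8$ such that $\Delta u=Ku^2$ has a singular solution,
although
\begin{equation}\label{Lambda}
\int_0^1\min\{\Lambda,q\}\,\frac{dr}r=\infty.
\end{equation}
In particular, \eqref{N0} holds.

We use the variable $s=1/r$. Let $y_0=2$ and $y_{k+1}=y_k^2$. Choose
$s_k\ge y_{k+1}^4$ such that $s_{k+1}>2s_k$ and $\Lambda(1/s)\ge y_k$
for $s\ge s_k$. Put $I_k=(s_k,s_k+s_k/y_k)$ and define $v$ on
$[1,\infty)$ by
\[
v(1)=v'(1)=1,\qquad
v''=\tfrac12s^{-3/2}+\sum_{k\ge0}\frac{y_k^3}{s_k}\,{\bf 1}_{I_k}.
\]
By convexity, $s\le v\le sv'$. The $k$-th term of the sum has integral
$y_{k+1}$, so
\begin{equation}\label{slope}
v'\le2+y_1+\dots+y_k\le2y_k\quad\mbox{for }s\le s_k.
\end{equation}
Together with $y_{k+1}\le s_k^{1/4}$, this gives $v'\le2s^{1/4}$ and
$v\le2s^{5/4}$ for all $s\ge1$. The function $u(x)=v(1/|x|)$ is
singular, and $\Delta u=s^4v''=Ku^2$ with
\[
K:=s^4v''/v^2\ge1/8.
\]
On $I_k$, \eqref{slope} gives
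$v\le2s_ky_k+(s_k/y_k)\,2y_{k+1}=4s_ky_k$, and hence
$q=s^3v''/v^2\ge y_k/16$. Since $\int_{I_k}ds/s\ge1/(2y_k)$, every
$I_k$ contributes at least $1/32$ to the integral in \eqref{Lambda}.
\end{example}

\subsection{Effective dimension oscillating around two}

\begin{example}\label{ex2}
Let $N=2$, $K\equiv1$, $\tau=\ln(1/r)$, and
\[
\Lop=\Delta+\kappa\,\frac{x}{|x|^2}\cdot\nabla,\qquad
\kappa=\begin{cases}
7&\mbox{if }k!\le\tau\le2\,k!\mbox{ for some }k\ge2,\\
-7&\mbox{otherwise.}
\end{cases}
\]
Then $\Psi=2+\kappa$ and
$\limsup_{T\to\infty}\frac1T\int_0^T\kappa\,d\tau=0$, so
$\overline\Psi\le2$. According to \cite[Theorem 1.4]{GLS} we would
have $p^*=\infty$. We show that $p^*\le2$.

Let $u$ solve $(1)_2$ near $\overline B_R\setminus\{0\}$, and let
$U=\max_{|x|=R}u$. We start with the usual Keller--Osserman bound. Let
$|x_0|<R/2$ and $d=|x_0|/2$. In the ball $|x-x_0|<d$ the function
$v=\lambda d^2(d^2-|x-x_0|^2)^{-2}$ satisfies $\Lop v\le v^2$ for a
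large absolute constant $\lambda$. By Lemma~\ref{comparison},
$u(x_0)\le4\lambda|x_0|^{-2}$.

Now let $S=k!$ with $k$ large. Define $w\in C^1$ by $w=0$ for
$\tau\le S$ and
\[
w_\tau=\tfrac19\big(e^{7\tau-9S}-e^{-2\tau}\big)
\quad\mbox{for }S\le\tau\le2S.
\]
Then $\Lop w=e^{2\tau}(w_{\tau\tau}-\kappa w_\tau)\le1$ for $\tau<2S$.
At $\tau=2S$ we have $w\ge ce^{5S}>4\lambda e^{4S}\ge u$.
Lemma~\ref{comparison}, applied to $U+1+w$, shows that $u\le U+1$ for
$e^{-S}\le|x|\le R$. Letting $k\to\infty$, we see that $u$ is bounded.

The additional hypothesis of \cite[Theorem 1.8]{GLS}, which is imposed
for $g={\rm I}$ only, does not exclude this example. Indeed, the
change of variables $g={\rm diag}(1,1/3)$ preserves $p^*$ and
$\overline\Psi$. The new operator has effective dimension $10+\kappa$
on the $x_2$-axis, and its upper envelope is at least $3$.
\end{example}

\end{document}
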